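\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Hi}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ec}{ec}
\DeclareMathOperator{\sflow}{sf}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\title{The spectral shift function and spectral flow by bracketing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2007 Azamov, Carey and Sukochev proved that the spectral shift function computes spectral flow, up to kernel terms at the endpoints, for every bounded perturbation of a self-adjoint operator with compact resolvent in a semifinite von Neumann algebra. Their proof rests on double operator integrals. We give a short elementary proof under the same hypotheses. A small perturbation $V$ is enclosed between two block-diagonal perturbations whose relevant blocks lie in a corner of finite trace and differ by $O(\norm V^2)$. Since spectral flow is monotone, this reduces the theorem to differentiating the trace of a polynomial. One argument covers both the unbounded and the bounded form of the theorem, and the Carey--Phillips formulae follow from it.
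\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Overview}
Spectral flow, which goes back to \cite{APS}, is the net amount of spectrum that crosses a given point along a path of self-adjoint operators. Phillips \cite{Ph} defined it through the essential codimension of spectral projections, and this definition makes sense in any semifinite von Neumann algebra \cite{BCPRSW}. Under summability assumptions, Getzler \cite{Ge} and Carey and Phillips \cite{CP1,CP2} expressed it as the integral of a one-form. Azamov, Carey and Sukochev \cite{ACS} removed those assumptions by identifying spectral flow with the spectral shift function, which they defined by the averaging formula of Birman and Solomyak \cite{BS}. The purpose of this paper is to give a simpler proof of their theorem.

The proof in \cite{ACS} uses the double operator integrals of \cite{ACDS} to differentiate $D\mapsto f(D)$ in the trace norm and to show that the one-form $X\mapsto\tau(Xf(D))$ is exact. It then evaluates the form on a segment between two symmetries, computes the endpoint corrections, and transfers the result through the map $D\mapsto D(1+D^2)^{-1/2}$. Carey, Potapov and Sukochev \cite{CPS} extended this method to general Fredholm paths. Wahl \cite{Wa2} (see also \cite[Appendix~A]{AW}) obtains integral formulae in another way. She identifies spectral flow with a winding number, using homotopy invariance, and differentiates operator functions in the trace ideal. Both \cite{CPS} and \cite{Wa2} also treat unbounded perturbations, which lie outside the theorem considered here. For the ordinary trace one can reduce to matrices by cutting the spectrum at points of the resolvent set, as in \cite{Wa1}. In a semifinite algebra this is not available, since an operator with compact resolvent may have the whole line as its spectrum.

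We also reduce to a finite trace, but by operator inequalities, which need no gap in the spectrum. The proof uses no operator integrals, no differentiability of $D\mapsto f(D)$, no homotopy invariance and no bounded transform. Exactness of the one-form comes out as a consequence. The only result taken from index theory is the additivity of essential codimension, which is already needed to define spectral flow.

The tools have precedents. The closest is Pushnitski's study \cite[Section~2]{Pu} of eigenvalues in the gaps of semibounded operators, for the ordinary trace. It combines additivity and monotonicity of the index of two spectral projections with a block-diagonal bound, which he attributes to Iwatsuka and Tamura, and applies them to eigenvalue asymptotics. Another comparison principle for spectral flow is in \cite{SW}. Compression to a spectral window of finite trace is used in \cite{SS} to compute semifinite index pairings. Simon \cite{Si} observed that the Birman--Solomyak formula follows from the formula for the derivative of a trace. What we add is the observation that, with a suitable choice of weights, the upper and lower block-diagonal bounds agree to first order after integration in the spectral variable, and that this suffices for the whole theorem.

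\subsection*{Summary of results}
Let $\N$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $\K$ be its ideal of $\tau$-compact operators. Throughout, $D_0$ is a self-adjoint operator affiliated with $\N$, and we are in one of the two settings of \cite{ACS}. Each comes with an affine space $\A$ and an open interval $J$.
\begin{itemize}
\item[(U)] $(D_0+i)^{-1}\in\K$. Here $\A=D_0+\N_{sa}$ and $J=\R$.
\item[(B)] $D_0\in\N$ and $(D_0-a)(D_0-b)\in\K$ for some real $a<b$. Here $\A=D_0+\K_{sa}$ and $J=(a,b)$.
\end{itemize}
For $D_1=D_0+V\in\A$, let $\sflow(\lambda;D_0,D_1)$ be the spectral flow from $D_0-\lambda$ to $D_1-\lambda$. The \emph{spectral shift measure} is defined on the Borel sets $\Delta$ with compact closure in $J$ by
\[
 \Xi_{D_1,D_0}(\Delta)=\int_0^1\tau\big(VE^{D_0+rV}_\Delta\big)\,dr,
\]
where $E^D_\Delta$ denotes a spectral projection of $D$.

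\begin{mainthm}[Azamov--Carey--Sukochev]
In either setting the following hold.
\begin{itemize}
\item[(i)] For every piecewise $C^1$ path $(D_r)_{r\in[0,1]}$ in $\A$ and every bounded Borel function $f$ with compact support in $J$,
\[
 \int_0^1\tau\big(\dot D_rf(D_r)\big)\,dr=\int_Jf(\lambda)\sflow(\lambda;D_0,D_1)\,d\lambda .
\]
\item[(ii)] The measure $\Xi_{D_1,D_0}$ is absolutely continuous, with a density $\xi_{D_1,D_0}$ of locally bounded variation. If this density is normalized to be the mean of its one-sided limits, then for every $\lambda\in J$
\[
 \sflow(\lambda;D_0,D_1)=\xi_{D_1,D_0}(\lambda)
 +\tfrac12\tau[\ker(D_1-\lambda)]-\tfrac12\tau[\ker(D_0-\lambda)] .
\]
\end{itemize}
\end{mainthm}

In \cite{ACS}, see Theorem~2.5, Proposition~2.12, Theorem~3.18, Section~3.5 and Theorem~3.20. No result of that paper is used below.

Section~\ref{S:prelim} contains the definitions and three short lemmas. The theorem is proved in Section~\ref{S:ssf}, where parts (i) and (ii) appear as Theorems~\ref{T:integral} and~\ref{T:main}. Section~\ref{S:sf} is not needed for the proof. It recovers the applications given in \cite{ACS}: the formulae for unitarily equivalent endpoints and the formula with $\eta$-invariants.

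\section{Notation and preliminary results}\label{S:prelim}

\subsection{Notation}
The algebra $\N$ acts on a Hilbert space $\Hi$. The ideal $\K$ is the norm closed ideal generated by the projections of finite trace, and every projection in $\K$ has finite trace. We write $S\equiv T$ if $S-T\in\K$. We put $P^\perp=1-P$ and $\Re T=(T+T^*)/2$, and $P\wedge Q$ is the projection onto $P\Hi\cap Q\Hi$. For self-adjoint $D$ let
\[
 P^D_\lambda=E^D_{[\lambda,\infty)},\qquad [\ker(D-\lambda)]=E^D_{\{\lambda\}} .
\]
The set of bounded Borel functions with compact support in $J$ is $B_c(J)$. Continuity and differentiability of a path in $\A$ refer to $r\mapsto D_r-D_0$ and the operator norm.

Every $D\in\A$ satisfies the hypothesis imposed on $D_0$. This is clear in case (B), and in case (U) it follows from the resolvent identity
\begin{equation}\label{F:res}
 (A+W+it)^{-1}-(A+it)^{-1}=-(A+W+it)^{-1}W(A+it)^{-1},
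\end{equation}
valid for self-adjoint $A$, bounded self-adjoint $W$ and $t>0$.

\subsection{The spectral flow function}
The following standard fact (compare \cite{CP1}) is the reason why spectral flow in $\A$ depends only on the endpoints.

\begin{lemma}\label{L:compact}
The class of $P^D_\lambda$ modulo $\K$ is independent of $D\in\A$ and $\lambda\in J$. In particular, $\tau(E^D_\Delta)<\infty$ for every compact $\Delta\subset J$.
\end{lemma}

\begin{proof}
In case (B), the function $\chi_{[\lambda,\infty)}(x)-\frac{x-a}{b-a}$ is a bounded Borel function times $(x-a)(x-b)$. Hence $P^D_\lambda\equiv\frac{D-a}{b-a}\equiv\frac{D_0-a}{b-a}$.

In case (U), the function $\chi_{[\lambda,\infty)}(x)-\frac12-\frac1\pi\arctan x$ is a bounded Borel function times $(x+i)^{-1}$. Hence $P^D_\lambda\equiv\frac12+\frac1\pi\arctan D$. Since $\arctan x=\int_1^\infty\Re(x+it)^{-1}dt$, we have
\[
 \arctan D-\arctan D_0=\int_1^\infty\Re\big[(D+it)^{-1}-(D_0+it)^{-1}\big]\,dt .
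\]
The integrand is a continuous $\K$-valued function, of norm at most $\norm{D-D_0}t^{-2}$ by \eqref{F:res}. So the integral lies in $\K$.

The last assertion follows from $E^D_{[\mu,\lambda)}=P^D_\mu-P^D_\lambda\in\K$.
\end{proof}

The \emph{essential codimension} of two projections $P\equiv Q$ in $\N$ is
\[
 \ec(P,Q)=\tau(P^\perp\wedge Q)-\tau(P\wedge Q^\perp),
\]
the Breuer index of $PQ\colon Q\Hi\to P\Hi$. Both terms are finite, because $Q-P\in\K$ acts as $\pm1$ on the two subspaces. Clearly $\ec(Q,P)=-\ec(P,Q)$, and $\ec(P,Q)=\tau(Q-P)$ if $P\le Q$. We quote from \cite[Section~4.1]{BCPRSW} the additivity property
\begin{equation}\label{F:add}
 \ec(P,R)=\ec(P,Q)+\ec(Q,R)\qquad\text{whenever }P\equiv Q\equiv R .
\end{equation}

By Phillips' definition \cite[Section~4.2]{BCPRSW}, the spectral flow of a path $(D_r-\lambda)$ is $\sum_j\ec\big(P_\lambda^{D_{r_{j-1}}},P_\lambda^{D_{r_j}}\big)$, for any partition $(r_j)$ such that the class of $P^{D_r}_\lambda$ in $\N/\K$ varies by less than $\frac12$ on each subinterval. By Lemma~\ref{L:compact}, the trivial partition will do for every continuous path in $\A$. Thus
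\[
 \sflow(\lambda;D,D')=\ec\big(P^D_\lambda,P^{D'}_\lambda\big),\qquad D,D'\in\A,\ \lambda\in J .
\]
Two identities follow at once from \eqref{F:add}:
\begin{align}
 \sflow(\lambda;D,D'')&=\sflow(\lambda;D,D')+\sflow(\lambda;D',D''),\label{F:chain}\\
 \sflow(\lambda;D,D')&=\tau\big(E^D_{[\mu,\lambda)}\big)+\sflow(\mu;D,D')-\tau\big(E^{D'}_{[\mu,\lambda)}\big),\qquad\mu\le\lambda.\label{F:step}
\end{align}
For the second, pass from $P^D_\lambda$ to $P^{D'}_\lambda$ through $P^D_\mu$ and $P^{D'}_\mu$. It shows that $\sflow(\,\cdot\,;D,D')$ is left-continuous and of locally bounded variation on $J$.

\subsection{Monotonicity}
A positive perturbation produces non-negative spectral flow. For bounded operators this is seen by comparing quadratic forms. In general a vector need not lie in the form domain, so we regularize the forms first.

\begin{lemma}\label{L:mono}
Let $A$ be self-adjoint and affiliated with $\N$, and let $B=A+W$ with $0\le W\in\N$. If $P^A_\lambda\equiv P^B_\lambda$, then $\ec(P^A_\lambda,P^B_\lambda)\ge0$.
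\end{lemma}

\begin{proof}
We may take $\lambda=0$. It suffices to show that $P^A_0\wedge(P^B_0)^\perp=0$. Suppose that $\psi\ne0$ lies in the range of this projection. The function
\[
 \varphi_t(x)=t^2\Re(x+it)^{-1}=\frac{x}{1+x^2/t^2}
\]
has the sign of $x$, and its modulus increases with $t$. So for $t\ge1$
\[
 \langle\varphi_t(A)\psi,\psi\rangle\ge0,\qquad
 \langle\varphi_t(B)\psi,\psi\rangle\le\langle\varphi_1(B)\psi,\psi\rangle<0 .
\]
By \eqref{F:res}, $\varphi_t(B)-\varphi_t(A)=\Re\big[it(B+it)^{-1}\,W\,it(A+it)^{-1}\big]$. The factors on either side of $W$ are contractions that tend strongly to $1$ as $t\to\infty$. Hence $\langle W\psi,\psi\rangle\le\langle\varphi_1(B)\psi,\psi\rangle<0$, a contradiction.
\end{proof}

\subsection{The case of a finite trace}
Let $e\in\N$ be a projection of finite trace. We regard elements of $e\N e$ as operators on $e\Hi$ and form functions of them there. For self-adjoint $A\in e\N e$ put $n_A(\lambda)=\tau(P^A_\lambda)$, so that $0\le n_A\le\tau(e)$. The next lemma is the classical formula for the derivative of a trace; compare \cite{Si}.

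\begin{lemma}\label{L:finite}
Let $A,X\in e\N e$ be self-adjoint and let $f\in C_c(\R)$. Then, as $\norm X\to0$,
\[
 \int_\R f(\lambda)\big(n_{A+X}(\lambda)-n_A(\lambda)\big)\,d\lambda=\tau\big(Xf(A)\big)+o(\norm X).
\]
\end{lemma}

\begin{proof}
Put $g(x)=\int_{-\infty}^xf$. By Fubini's theorem the left side equals $\tau(g(A+X)-g(A))$. Now
\[
 \tau\big(g(A+X)-g(A)\big)=\int_0^1\tau\big(Xg'(A+sX)\big)\,ds .
\]
Indeed, this holds for polynomials by cyclicity of the trace. Since $\tau(e)<\infty$, it extends to $C^1$ functions by uniform approximation of $g$ and $g'$ on a compact interval containing the spectra. Polynomial approximation also gives $\sup_{0\le s\le1}\norm{f(A+sX)-f(A)}\to0$ as $\norm X\to0$, and the lemma follows.
\end{proof}

\section{Spectral shift function}\label{S:ssf}

\subsection{Bracketing}
Fix $D\in\A$ and $[\alpha,\beta]\subset J$. Choose $\delta>0$ with $[\alpha-2\delta,\beta+2\delta]\subset J$, and put
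\[
 e=E^D_{[\alpha-2\delta,\,\beta+2\delta]},\qquad A=De\in e\N e .
\]
By Lemma~\ref{L:compact}, $\tau(e)<\infty$. The following lemma is the main step. It says that, for spectral flow through $[\alpha,\beta]$, a small perturbation may be replaced by its compression to $e\Hi$, at the cost of a shift of second order.

\begin{lemma}\label{L:bracket}
Let $D+V\in\A$ with $\norm V\le\delta$, and put $X_\pm=eVe\pm\delta^{-1}\norm V^2e$. Then for all $\lambda\in[\alpha,\beta]$
\begin{equation}\label{F:bracket}
 n_{A+X_-}(\lambda)-n_A(\lambda)\le\sflow(\lambda;D,D+V)\le n_{A+X_+}(\lambda)-n_A(\lambda).
\end{equation}
Moreover, $\tau\big(E^{D+V}_{[\alpha,\beta)}\big)\le3\tau(e)$.
\end{lemma}

\begin{proof}
For $\psi\in\Hi$,
\begin{align*}
 |\langle(V-eVe)\psi,\psi\rangle|
 &\le2\norm V\,\norm{e\psi}\,\norm{e^\perp\psi}+\norm V\,\norm{e^\perp\psi}^2\\
 &\le\delta^{-1}\norm V^2\norm{e\psi}^2+2\delta\norm{e^\perp\psi}^2 .
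\end{align*}
Hence $V_-\le V\le V_+$, where $V_\pm=X_\pm\pm2\delta e^\perp$.

The operator $D+V_\pm$ is the direct sum of $A+X_\pm$ on $e\Hi$ and $D\pm2\delta$ on $e^\perp\Hi$. A point outside $[\alpha-2\delta,\beta+2\delta]$ stays strictly on the same side of $\lambda$ when it is shifted by $\pm2\delta$. So, with $R=E^D_{(\beta+2\delta,\infty)}$,
\[
 P^D_\lambda=R+P^A_\lambda,\qquad P^{D+V_\pm}_\lambda=R+P^{A+X_\pm}_\lambda .
\]
These three projections are congruent to $R$ modulo $\K$, and by Lemma~\ref{L:compact} so is $P^{D+V}_\lambda$. Lemma~\ref{L:mono} and \eqref{F:add} therefore give
\[
 \ec\big(P^D_\lambda,P^{D+V_-}_\lambda\big)\le\ec\big(P^D_\lambda,P^{D+V}_\lambda\big)\le\ec\big(P^D_\lambda,P^{D+V_+}_\lambda\big).
\]
Passing through $R$ in \eqref{F:add}, we see that the outer terms equal $n_{A+X_\mp}(\lambda)-n_A(\lambda)$ respectively. This is \eqref{F:bracket}.

In particular $|\sflow(\lambda;D,D+V)|\le\tau(e)$ on $[\alpha,\beta]$. The last assertion follows from \eqref{F:step} with $\mu=\alpha$ and $\lambda=\beta$.
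\end{proof}

After integration in $\lambda$, the two bounds agree to first order.

\begin{prop}\label{P:deriv}
Let $D\in\A$ and $f\in C_c(J)$. Then, for $D+V\in\A$ and $\norm V\to0$,
\[
 \int_Jf(\lambda)\sflow(\lambda;D,D+V)\,d\lambda=\tau\big(Vf(D)\big)+o(\norm V).
\]
\end{prop}

\begin{proof}
By linearity we may assume that $f\ge0$. Choose $[\alpha,\beta]\subset J$ containing its support, multiply \eqref{F:bracket} by $f$ and integrate. We have $\norm{X_\pm}\le2\norm V$ and $f(A)=f(D)e=f(D)$. So by Lemma~\ref{L:finite} the upper and lower bounds are
\[
 \tau\big(X_\pm f(D)\big)+o(\norm V)=\tau\big(Vf(D)\big)\pm\delta^{-1}\norm V^2\tau\big(f(D)\big)+o(\norm V).\qedhere
\]
\end{proof}

\subsection{Integration along a path}
By Proposition~\ref{P:deriv} and \eqref{F:chain}, the one-form $X\mapsto\tau(Xf(D))$ is the differential of the function $D\mapsto\int_Jf(\lambda)\sflow(\lambda;D_0,D)\,d\lambda$. It remains to integrate it.

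\begin{thm}\label{T:integral}
Let $(D_r)_{r\in[0,1]}$ be a piecewise $C^1$ path in $\A$ and let $f\in B_c(J)$. Then $r\mapsto\tau(\dot D_rf(D_r))$ is bounded and measurable, and
\begin{equation}\label{F:integral}
 \int_0^1\tau\big(\dot D_rf(D_r)\big)\,dr=\int_Jf(\lambda)\sflow(\lambda;D_0,D_1)\,d\lambda .
\end{equation}
\end{thm}

\begin{proof}
Fix $[\alpha,\beta]\subset J$ and consider functions that vanish outside $I=(\alpha,\beta)$. By the last assertion of Lemma~\ref{L:bracket} and compactness of $[0,1]$, the number $M=\sup_r\tau(E^{D_r}_I)$ is finite. Hence
\begin{equation}\label{F:bound}
 \big|\tau\big(\dot D_rf(D_r)\big)\big|\le M\norm f_\infty\sup_s\norm{\dot D_s}.
\end{equation}

First let $f\in C_c(I)$, and put $\theta(r)=\int_Jf(\lambda)\sflow(\lambda;D_0,D_r)\,d\lambda$. By \eqref{F:chain} and Proposition~\ref{P:deriv},
\[
 \theta(s)-\theta(r)=\tau\big((D_s-D_r)f(D_r)\big)+o(|s-r|)\qquad\text{as }s\to r .
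\]
So $\theta$ is continuous, and $\theta'(r)=\tau(\dot D_rf(D_r))$ outside a finite set. By \eqref{F:bound}, $\theta$ is Lipschitz and is therefore the integral of its derivative. Since $\theta(0)=0$, this proves the theorem for $f\in C_c(I)$.

If $f_n\to f$ boundedly and pointwise on $I$, then $\tau(|f_n-f|(D_r))\to0$ for each $r$, because $\Delta\mapsto\tau(E^{D_r}_\Delta)$ is a finite measure on $I$. By \eqref{F:bound} and dominated convergence, the class of functions for which the theorem holds is closed under such limits. It contains $C_c(I)$, so it contains all bounded Borel functions on $I$.
\end{proof}

\subsection{The spectral shift function computes spectral flow}
We now specialize to the straight line $D_r=D_0+rV$.

\begin{thm}\label{T:main}
Let $D_1=D_0+V\in\A$. The measure $\Xi_{D_1,D_0}$ is absolutely continuous. It has a unique density $\xi_{D_1,D_0}$ that is of locally bounded variation and equals the mean of its one-sided limits at each point. For every $\lambda\in J$,
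\begin{equation}\label{F:main}
 \sflow(\lambda;D_0,D_1)=\xi_{D_1,D_0}(\lambda)
 +\tfrac12\tau[\ker(D_1-\lambda)]-\tfrac12\tau[\ker(D_0-\lambda)] .
\end{equation}
\end{thm}

\begin{proof}
Write $\sigma(\lambda)=\sflow(\lambda;D_0,D_1)$. Taking $f=\chi_\Delta$ in \eqref{F:integral} gives $\Xi_{D_1,D_0}(\Delta)=\int_\Delta\sigma(\lambda)\,d\lambda$. By \eqref{F:step}, $\sigma$ has locally bounded variation and
\[
 \sigma(\lambda-)=\sigma(\lambda),\qquad
 \sigma(\lambda+)=\sigma(\lambda)+\tau[\ker(D_0-\lambda)]-\tau[\ker(D_1-\lambda)] .
\]
The mean of these two limits differs from $\sigma$ only on a countable set. It is a density of the required kind, and it satisfies \eqref{F:main}. It is unique because two functions of locally bounded variation that agree almost everywhere have the same one-sided limits.
\end{proof}

This completes the proof of the theorem stated in the Introduction. The trace formula, additivity and the invariance principle for $\xi$ can now be read off.

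\begin{cor}\label{C:properties}
Let $D_1,D_2\in\A$.
\begin{itemize}
\item[(i)] For $f\in C^1_c(J)$ we have $\tau\big(f(D_1)-f(D_0)\big)=\int_Jf'(\lambda)\xi_{D_1,D_0}(\lambda)\,d\lambda$.
\item[(ii)] $\xi_{D_2,D_0}=\xi_{D_2,D_1}+\xi_{D_1,D_0}$ everywhere on $J$.
\item[(iii)] In case {\rm(U)}, with $\phi(x)=x(1+x^2)^{-1/2}$, we have $\xi_{D_1,D_0}(\lambda)=\xi_{\phi(D_1),\phi(D_0)}(\phi(\lambda))$ for all $\lambda\in\R$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Take $\mu\in J$ to the left of the support of $f$. Fubini's theorem gives $\tau(f(D_j))=-\int f'(\lambda)\tau\big(E^{D_j}_{[\mu,\lambda)}\big)\,d\lambda$. Now use \eqref{F:step} and $\int f'=0$.

(ii) Combine \eqref{F:chain} and \eqref{F:main}.

(iii) As in Lemma~\ref{L:compact}, $\phi(D_j)\equiv2P^{D_j}_0-1\equiv2P^{D_0}_0-1$. So the pair $\phi(D_0),\phi(D_1)$ falls under (B) with $J=(-1,1)$. Since $\phi$ is strictly increasing, the projections that enter \eqref{F:main} for this pair at $\phi(\lambda)$ are those for $D_0,D_1$ at $\lambda$.
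\end{proof}

\section{Spectral flow formulae}\label{S:sf}

In this section we are in case (U), $V\in\N_{sa}$ and $D_r=D_0+rV$.

\subsection{Unitarily equivalent endpoints}
We first remove the restriction on the support of $f$. Call a Borel function $f$ on $\R$ \emph{admissible} if $r\mapsto\tau(|f|(D_r))$ has an integrable majorant $m$ on $[0,1]$.

\begin{lemma}\label{L:admissible}
If $f$ is admissible, then both integrals in \eqref{F:integral} converge absolutely and are equal.
\end{lemma}

\begin{proof}
Let $\sigma=\sflow(\,\cdot\,;D_0,D_1)$. Let $f_n$ equal $f$ on $\{x:|x|\le n,\ |f(x)|\le n\}$ and vanish elsewhere. Theorem~\ref{T:integral}, applied to $|f_n|\sgn\sigma$, gives $\int|f_n\sigma|\le\norm V\int_0^1m$. Hence $f\sigma$ is integrable. Now apply \eqref{F:integral} to $f_n$ and use dominated convergence on both sides.
\end{proof}

\begin{thm}\label{T:unitary}
Suppose that $D_1=uD_0u^*$ for a unitary $u\in\N$. Then $\sflow(\,\cdot\,;D_0,D_1)$ and $\xi_{D_1,D_0}$ are the same constant function. If $f$ is integrable, $C=\int_\R f\ne0$, and $f(\,\cdot-\lambda)$ is admissible, then
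\[
 \sflow(\lambda;D_0,D_1)=C^{-1}\int_0^1\tau\big(Vf(D_r-\lambda)\big)\,dr .
\]
\end{thm}

\begin{proof}
We have $\tau(E^{D_0}_\Delta)=\tau(E^{D_1}_\Delta)$ for all $\Delta$. The first assertion therefore follows from \eqref{F:step} and \eqref{F:main}, and the second from Lemma~\ref{L:admissible}.
\end{proof}

The first assertion holds in case (B) as well, with the same proof.

\subsection{The summable case}
The operator $D_0$ is \emph{$\theta$-summable} if $\tau(e^{-\eps D_0^2})<\infty$ for all $\eps>0$, and \emph{$p$-summable} if $\tau((1+D_0^2)^{-p/2})<\infty$.

\begin{lemma}\label{L:summable}
Suppose that $D_0$ is $\theta$-summable and $f(x)=e^{-\eps x^2}$, or that $D_0$ is $p$-summable and $f(x)=(1+x^2)^{-p/2}$. Then $\sup_{r\in[0,1]}\tau(f(D_r))<\infty$.
\end{lemma}

\begin{proof}
Let $v=\norm V$, $t\ge0$, $P=E^{D_r}_{[-t,t]}$ and $Q=E^{D_0}_{[-t-v,t+v]}$. Every $\psi\in P\Hi$ satisfies $\norm{D_0\psi}\le(t+v)\norm\psi$. So $P\wedge Q^\perp=0$, which implies $\tau(P)\le\tau(Q)$. Integrating over the level sets of $f$, we get
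\[
 \tau\big(f(D_r)\big)\le\tau\big(f((|D_0|-v)_+)\big).
\]
The right side is finite in both cases, because $x^2\le2(|x|-v)_+^2+2v^2$.
\end{proof}

For unitarily equivalent endpoints, Theorem~\ref{T:unitary} now gives the formulae of \cite{CP1,CP2}:
\begin{align*}
 \sflow(0;D_0,D_1)&=\sqrt{\eps/\pi}\int_0^1\tau\big(Ve^{-\eps D_r^2}\big)\,dr
 &&\text{($\theta$-summable case)},\\
 \sflow(0;D_0,D_1)&=C_p^{-1}\int_0^1\tau\big(V(1+D_r^2)^{-p/2}\big)\,dr
 &&\text{($p$-summable case, $p>1$)},
\end{align*}
where $C_p=\int_\R(1+x^2)^{-p/2}dx$.

\subsection{The formula with $\eta$-invariants}
For general endpoints, the correction terms of \cite{Ge,CP2} arise from averaging \eqref{F:step} against a Gaussian. The truncated $\eta$-invariant of a $\theta$-summable operator $D$ is
\[
 \eta_\eps(D)=\frac1{\sqrt\pi}\int_\eps^\infty\tau\big(De^{-tD^2}\big)\,t^{-1/2}\,dt .
\]

\begin{thm}[Carey--Phillips]
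If $D_0$ is $\theta$-summable, then for every $\eps>0$
\begin{multline*}
 \sflow(0;D_0,D_1)=\sqrt{\frac\eps\pi}\int_0^1\tau\big(Ve^{-\eps D_r^2}\big)\,dr\\
 +\tfrac12\big(\eta_\eps(D_1)-\eta_\eps(D_0)\big)+\tfrac12\tau\big([\ker D_1]-[\ker D_0]\big).
\end{multline*}
\end{thm}

\begin{proof}
Let $f(\lambda)=\sqrt{\eps/\pi}\,e^{-\eps\lambda^2}$. By Lemma~\ref{L:summable}, $f$ is admissible and $D_1$ is $\theta$-summable. For $j=0,1$ put $N_j(\lambda)=\tau\big(E^{D_j}_{[0,\lambda)}\big)$ if $\lambda\ge0$ and $N_j(\lambda)=-\tau\big(E^{D_j}_{[\lambda,0)}\big)$ if $\lambda<0$. By \eqref{F:step},
\[
 \sflow(0;D_0,D_1)=\sflow(\lambda;D_0,D_1)+N_1(\lambda)-N_0(\lambda).
\]
Integrate this against $f$. By Lemma~\ref{L:admissible}, the first term on the right gives the integral in the statement. By Fubini's theorem $\int fN_j=\tau(k(D_j))$, where $k(x)=\int_x^\infty f$ for $x\ge0$ and $k(x)=-\int_{-\infty}^xf$ for $x<0$. We have $k(0)=\frac12$, and for $x\ne0$ the substitution $\lambda=x\sqrt{t/\eps}$ gives
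\[
 k(x)=\frac1{2\sqrt\pi}\int_\eps^\infty xe^{-tx^2}t^{-1/2}\,dt .
\]
A second use of Fubini's theorem yields $\tau(k(D_j))=\frac12\eta_\eps(D_j)+\frac12\tau[\ker D_j]$. Both uses are justified because, for fixed $x$, the integrands have constant sign and $|k(x)|\le e^{-\eps x^2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} M.\,F.~Atiyah, V.\,K.~Patodi, I.\,M.~Singer, \emph{Spectral asymmetry and Riemannian geometry. III}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

\bibitem{ACDS} N.\,A.~Azamov, A.\,L.~Carey, P.\,G.~Dodds, F.\,A.~Sukochev, \emph{Operator integrals, spectral shift, and spectral flow}, Canad. J. Math. \textbf{61} (2009), 241--263.

\bibitem{ACS} N.\,A.~Azamov, A.\,L.~Carey, F.\,A.~Sukochev, \emph{The spectral shift function and spectral flow}, Comm. Math. Phys. \textbf{276} (2007), 51--91; arXiv:0705.1392.

\bibitem{AW} S.~Azzali, C.~Wahl, \emph{Spectral flow, index and the signature operator}, arXiv:0911.2862.

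\bibitem{BCPRSW} M.-T.~Benameur, A.\,L.~Carey, J.~Phillips, A.~Rennie, F.\,A.~Sukochev, K.\,P.~Wojciechowski, \emph{An analytic approach to spectral flow in von Neumann algebras}, in: Analysis, geometry and topology of elliptic operators, World Scientific, 2006, 297--352; arXiv:math/0512454.

\bibitem{BS} M.\,Sh.~Birman, M.\,Z.~Solomyak, \emph{Remarks on the spectral shift function}, J. Soviet Math. \textbf{3} (1975), 408--419.

\bibitem{CP1} A.\,L.~Carey, J.~Phillips, \emph{Unbounded Fredholm modules and spectral flow}, Canad. J. Math. \textbf{50} (1998), 673--718.

\bibitem{CP2} A.\,L.~Carey, J.~Phillips, \emph{Spectral flow in Fredholm modules, eta invariants and the JLO cocycle}, K-Theory \textbf{31} (2004), 135--194.

\bibitem{CPS} A.\,L.~Carey, D.~Potapov, F.\,A.~Sukochev, \emph{Spectral flow is the integral of one forms on the Banach manifold of self adjoint Fredholm operators}, Adv. Math. \textbf{222} (2009), 1809--1849; arXiv:0807.2129.

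\bibitem{Ge} E.~Getzler, \emph{The odd Chern character in cyclic homology and spectral flow}, Topology \textbf{32} (1993), 489--507.

\bibitem{Ph} J.~Phillips, \emph{Spectral flow in type I and II factors---a new approach}, Fields Inst. Commun. \textbf{17} (1997), 137--153.

\bibitem{Pu} A.~Pushnitski, \emph{Operator theoretic methods for the eigenvalue counting function in spectral gaps}, Ann. Henri Poincar\'e \textbf{10} (2009), 793--822; arXiv:0809.4365.

\bibitem{SS} H.~Schulz-Baldes, T.~Stoiber, \emph{The spectral localizer for semifinite spectral triples}, arXiv:2004.13092.

\bibitem{Si} B.~Simon, \emph{Spectral averaging and the Krein spectral shift}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1409--1413.

\bibitem{SW} M.~Starostka, N.~Waterstraat, \emph{On a comparison principle and the uniqueness of spectral flow}, arXiv:1910.05183.

\bibitem{Wa1} C.~Wahl, \emph{Spectral flow as winding number and integral formulas}, Proc. Amer. Math. Soc. \textbf{135} (2007), 4063--4073; arXiv:math/0703287.

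\bibitem{Wa2} C.~Wahl, \emph{Spectral flow and winding number in von Neumann algebras}, J. Inst. Math. Jussieu \textbf{7} (2008), 589--619; arXiv:math/0608030.

\end{thebibliography}

\end{document}
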